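\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand\bxi{\boldsymbol{\xi}}
\newcommand\bx{\boldsymbol{x}}
\newcommand\bu{\boldsymbol{u}}
\newcommand\bc{\boldsymbol{c}}
\newcommand\bn{\boldsymbol{n}}
\newcommand\bk{\boldsymbol{\kappa}}
\newcommand\Kn{\mathit{Kn}}
\newcommand\OO[1]{O(\Kn^{#1})}
\newcommand\V[1]{\mathbb{V}^{(#1)}}
\newcommand\X[1]{\mathbb{X}^{(#1)}}
\newcommand\GG[1]{\mathbb{G}^{(#1)}}
\newcommand\A[1]{\mathbb{A}^{(#1)}}
\newcommand\bbX{\mathbb{X}}
\newcommand\bbY{\mathbb{Y}}
\newcommand\bbH{\mathbb{H}}
\newcommand\bbR{\mathbb{R}}
\newcommand\mL{\mathcal{L}}
\newcommand\mLd{\mathcal{L}^{\dagger}}
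\newcommand\mP{\mathcal{P}}
\newcommand\mD{\mathcal{D}}
\newcommand\mR{\mathcal{R}}
\newcommand\mO{\mathcal{O}}
\newcommand\mI{\mathcal{I}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\dip[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand\rspan{\operatorname{span}}
\newcommand\rd{\mathrm{d}}

\title{Order Doubling in Model Reduction\\ for the Nonlinear Boltzmann Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Li, Lu and Wang showed that a reduced model of the Boltzmann equation which keeps the terms up to $\OO n$ has order of accuracy $n+1$. We construct models that keep these terms and have order $2n$, or $2n-1$ in regularized form, for the full quadratic collision operator, hard spheres included. Their function spaces are spanned by the first $n$ terms of the Chapman--Enskog expansion and of an adjoint expansion, and have dimension at most $\exp(Cn^{3/4})$. The order $2n$ is sharp, and the exponent $3/4$ is optimal for general collision models among all polynomial closures of bounded degree. With the original unknowns we reach order $n+2$ for every collision model and $3n-1$ for Maxwell molecules, and we prove that such closures cannot reach $2n$ in general. The original spaces also fail to give the order $2n$ previously stated for linearized collision operators. The new spaces restore it.
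\end{abstract}

\section{Introduction}

The Boltzmann equation describes a dilute gas at every Knudsen number $\Kn$, but its velocity variable makes it costly to solve. For moderately small $\Kn$ one prefers a reduced model with finitely many unknown fields. The usual measure of quality for such a model is its order of accuracy, which is the highest power of $\Kn$ up to which it reproduces the conservation laws of the Chapman--Enskog expansion \cite{CC,Struchtrup}.

Truncating that expansion gives any order, at the price of high derivatives and of instability \cite{Bobylev1982}. Grad's moment method \cite{Grad1949} and its regularization \cite{ST} use derivatives of order at most two. The order of magnitude method \cite{Struchtrup2004} and the scale-induced closure \cite{KTJ} select the moments according to their size in $\Kn$. In the linear regime, basis functions adapted to the collision operator give stable 13-moment systems of third order \cite{CTY,LWYC}.

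Cai, Li, Lu and Wang \cite{CLLW} carried this approach to the nonlinear equation and to all orders. They built spaces $\V n$ containing the first $n$ terms of the expansion, and showed that the associated hyperbolic and regularized models have order $n+1$ for $n\geqslant2$. For a linearized collision operator they stated the much higher orders $2n$ and $2n-1$. To our knowledge, $n+1$ is the best published order for the quadratic operator, which raises the question whether the nonlinearity prevents the doubling.

We show that it does not. We introduce an adjoint Chapman--Enskog expansion, which measures how a residual in the kinetic equation affects the stress and the heat flux. A model containing $p$ direct terms and $q\leqslant p+1$ adjoint terms has order $p+q$. This gives the orders $2n$ and $2n-1$ for the full collision operator, with at most $\exp(Cn^{3/4})$ unknowns.

We then ask whether the unknowns of \cite{CLLW} would suffice. A correction to eight of the equations raises the order to $n+2$, and for Maxwell molecules the unchanged hyperbolic model has order $3n-1$. In general, however, the original models have order no higher than $n+1$, even for a linearized collision operator. Moreover, no polynomial closure of bounded degree with $\dim\V n$ unknowns can guarantee more than $n+O((\log n)^{4/3})$. The same lower bound shows that the exponent $3/4$ cannot be reduced.

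The idea of gaining accuracy through an adjoint problem is classical. It underlies the superconvergence of output functionals \cite{PG} and two-sided moment matching for quadratic control systems \cite{BB}. It has also been used for a posteriori error control of moment hierarchies \cite{AvB}. Our contribution is to make it work for the nonlinear Chapman--Enskog expansion, where the adjoint problem depends on the unknown flow while the function space must not, and to prove the matching lower bounds.

Section \ref{sec:background} fixes the setting, and Section \ref{sec:result} contains the models and the main theorems. Section \ref{sec:application} treats low orders and Maxwell molecules. The proofs are collected in Section \ref{sec:proofs}, and Section \ref{sec:conclusion} lists what remains open.

\section{Chapman--Enskog expansion and reduced models}
\label{sec:background}

\subsection{Boltzmann equation}
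Let $U=(\rho,\bu,\theta)$ be the density, velocity and temperature of $f(t,\bx,\bxi)$, and put
\[
\bc=\frac{\bxi-\bu}{\sqrt\theta},\qquad M=\frac{\rho\,e^{-|\bc|^2/2}}{(2\pi\theta)^{3/2}},\qquad
\ip gh=\int_{\bbR^3}\frac{gh}{M}\,\rd\bxi,\qquad \V0=\rspan\{M,\bxi M,|\bxi|^2M\}.
\]
We write $\mP_{\bbX}$ for the orthogonal projection onto $\bbX$, and $\mP^\perp=I-\mP_{\V0}$. Then $f=M+g$ with $g\perp\V0$, and we study
\begin{equation}\label{eq:Boltz}
\partial_tf+\bxi\cdot\nabla f=\frac1{\Kn}\big(\mL g+\Gamma[g,g]\big).
\end{equation}
For the Boltzmann equation, $\Gamma$ is the symmetrized collision operator and $\mL=2\Gamma[M,\cdot]$. The linearized case of \cite{CLLW} keeps $\mL$, with its dependence on the local state $U$, and sets $\Gamma=0$.

A \emph{smooth family} is a function $\varphi(\bxi;U)$ such that $\varphi/\sqrt M$ is a smooth function of $U$ with values in the Schwartz space. A \emph{collision model} is a pair $(\mL,\Gamma)$ of operators, parameterized by $U$, with the following properties.
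\begin{enumerate}[label=\textbf{(H\arabic*)}]
\item $\mL$ is symmetric and negative semi-definite with kernel $\V0$, and is invertible on $(\V0)^\perp$. We write $\mLd=\mL^{-1}\mP^\perp$.
\item $\Gamma$ is symmetric and bilinear with values in $(\V0)^\perp$, and has an adjoint defined by $\ip{\Gamma^\top[g,\psi]}h=\ip\psi{\Gamma[g,h]}$.
\item $\mL$, $\mLd$, $\Gamma$ and $\Gamma^\top$ map smooth families to smooth families.
\end{enumerate}
Unlike \cite{CLLW}, we do not ask $\Gamma$ to map $L^2\times L^2$ into $L^2$, which would exclude hard spheres.

\begin{proposition}\label{prop:kernels}
Consider the kernel $B=|\bxi-\bxi_*|^\gamma\beta(|\bxi-\bxi_*|)\,b(\cos\vartheta)$, where $\vartheta$ is the deflection angle, $0\leqslant\gamma\leqslant1$, $b$ is positive and bounded, and $\beta$ is smooth, positive and constant for large arguments. Then the Boltzmann operator satisfies {\rm(H1)--(H3)}.
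\end{proposition}

Let $U_0=(1,0,1)$, and let $\mu$ be its Maxwellian. A collision model is \emph{covariant} if, for $g=\rho\theta^{-3/2}G(\bc)$, its collision term is $\rho^2\theta^{(\gamma-3)/2}$ times that of $G$ at $U_0$, evaluated at $\bc$. This holds for the above kernels when $\beta=1$. Operators that we define only at $U_0$ are extended by this rule with $\gamma=0$.

\subsection{Chapman--Enskog expansion and order of accuracy}
We call the spatial derivatives $\partial^\alpha U$, $|\alpha|\geqslant1$, \emph{jets}, and give $\partial^\alpha U$ the \emph{weight} $|\alpha|$. A \emph{series} is a formal sum $h=\sum_kh_k$, where $h_k$ is a polynomial in the jets, homogeneous of weight $k$, whose coefficients are smooth families or smooth functions of $U$. Each derivative comes with one factor $\Kn$. We therefore set $\Kn=1$ in the equations, and write $h=\OO k$ when all terms of weight less than $k$ vanish.

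Let $\Phi$ range over the eight independent \emph{flux functions}
\[
\Phi_{ij}=\big(c_ic_j-\tfrac13\delta_{ij}|\bc|^2\big)M,\qquad \Phi_i=\tfrac12c_i(|\bc|^2-5)M .
\]
With $\sigma_{ij}=\theta\ip{\Phi_{ij}}g$ and $q_i=\theta^{3/2}\ip{\Phi_i}g$, the conservation laws are
\begin{equation}\label{eq:cons}
\begin{gathered}
\partial_t\rho+\nabla\cdot(\rho\bu)=0,\qquad \rho(\partial_t+\bu\cdot\nabla)\bu+\nabla(\rho\theta)+\nabla\cdot\sigma=0,\\
\tfrac32\rho(\partial_t+\bu\cdot\nabla)\theta+\rho\theta\nabla\cdot\bu+\sigma:\nabla\bu+\nabla\cdot\boldsymbol q=0.
\end{gathered}
\end{equation}
For a series $g=O(\Kn)$ orthogonal to $\V0$ they read $\partial_tU=\sum_{k\geqslant0}E_k$. Here $E_0$ is the Euler term, and for $k\geqslant1$ the term $E_k$ has weight $k+1$ and is linear in the fluxes $\ip\Phi{g_k}$. By the chain rule this defines a derivation $\partial_t$ on series, which commutes with $\nabla$. We put $\mD^g=\partial_t+\bxi\cdot\nabla$, write $\mD_0$ when $g=0$, and define the residual
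\[
\mR[g]=\mD^g(M+g)-\mL g-\Gamma[g,g]\ \perp\ \V0 .
\]
Its part of weight $k$ is $-\mL g_k$ plus an expression in $g_1,\dots,g_{k-1}$. Hence $\mR[g]=0$ has a unique solution, the \emph{Chapman--Enskog expansion}. It starts with $\mL g_1=\mD_0M$. For this solution we write $\mD=\mD^g$.

A reduced model has its own expansion $\hat g$, with conservation laws $\partial_tU=\sum_k\hat E_k$.

\begin{definition}
A reduced model has \emph{order} $m$ if $\hat E_k=E_k$ for all $k\leqslant m$. It has order \emph{exactly} $m$ if, in addition, $\hat E_{m+1}\ne E_{m+1}$.
\end{definition}

This is the order of accuracy $\OO m$ of \cite{CLLW,Struchtrup}, with the time derivatives in the Maxwellian iteration eliminated as usual.

\subsection{The spaces of Cai, Li, Lu and Wang}
Start from $\mathbb W^{(0)}=\{M\}$. Let $\mathbb F^{(k)}$ consist of $\varphi$, $\partial_U\varphi$, $\xi_j\varphi$ and $\xi_j\partial_U\varphi$ for $\varphi\in\mathbb W^{(k)}$, together with $\Gamma[\varphi,\varphi']$ for $\varphi\in\mathbb W^{(i)}\setminus\{M\}$, $\varphi'\in\mathbb W^{(j)}\setminus\{M\}$ and $i+j\leqslant k+1$. Then
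\[
\mathbb W^{(k+1)}=\{M\}\cup\mLd\mathbb F^{(k)},\qquad \V k=\V0+\rspan\mathbb W^{(k)} .
\]
By induction, $g_k$ takes its values in $\V k$. The hyperbolic model of \cite{CLLW} is the Galerkin projection of \eqref{eq:Boltz} onto $\V n$, with the terms $\Gamma[f^{(i)},f^{(j)}]$, $i+j\geqslant n+2$, discarded, where $f^{(i)}=(\mP_{\V i}-\mP_{\V{i-1}})f$. Their regularized model evolves only the part in $\V{n-1}$.

All constructions are local in $U$. A space spanned by finitely many smooth families has locally constant dimension on a dense open set of states, and we work on this set. For covariant models it consists of all states.

\section{Main results}
\label{sec:result}

\subsection{The adjoint expansion and the function spaces}
Introduce four further variables $\kappa_0$ and $\bk=(\kappa_1,\kappa_2,\kappa_3)$ of weight one, which $\mD$ treats as constants.

\begin{definition}
For each flux function $\Phi$, the \emph{adjoint expansion} is the series $\psi=\sum_{k\geqslant1}\psi_k\perp\V0$, with $\psi_k$ of weight $k-1$ in the jets and $\kappa$, that solves
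\begin{equation}\label{eq:adjoint}
\psi=\mLd\Big(\Phi+(\kappa_0+\bk\cdot\bxi)\psi-M\mD(\psi/M)-2\Gamma^\top[g,\psi]\Big).
\end{equation}
Let $\GG n$ be spanned by $\V0$ and the coefficients of $g_1,\dots,g_n$. Let $\A n$ be spanned by $\V0$ and the coefficients of $\psi_1,\dots,\psi_n$ for all $\Phi$. Set
\[
\X n=\GG n+\A n .
\]
\end{definition}

Equation \eqref{eq:adjoint} is an explicit recursion, and $\psi_n$ requires only $g_1,\dots,g_{n-1}$. The spaces depend on $U$ but not on its derivatives. To display the first two terms, let $\mP_1=\mP_{\V1}-\mP_{\V0}$ and
\begin{equation}\label{eq:Theta}
\Theta[h]\varphi=\mLd\Big(\frac{\mL\mP_1h}{M}\,\mP_1\varphi-2\Gamma^\top[\mP_1h,\mP_1\varphi]\Big),
\end{equation}
where $\mL\mP_1h/M$ is a polynomial in $\bxi$. Since $\mD_0M=\mL g_1$, we have
\begin{equation}\label{eq:psi2}
\psi_1=\mLd\Phi,\qquad \psi_2=\Theta[g_1]\psi_1+\mLd(\kappa_0+\bk\cdot\bxi-\mD_0)\psi_1 .
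\end{equation}
The last term takes its values in $\V2$.

\begin{theorem}\label{thm:dim}
We have $\X1=\V1$. There is an absolute constant $C$ such that $\dim\X n\leqslant\exp(Cn^{3/4})$ for all $n\geqslant1$ and all collision models.
\end{theorem}

\subsection{Derivation of reduced models}
Let $\V0\subset\bbY\subset\bbX$ be finite-dimensional spaces spanned by smooth families. Each model uses the ansatz $f=M+\hat g$ with $\hat g\in\bbX\ominus\V0$, and supplements \eqref{eq:cons} with equations for the coefficients of $\hat g$.

\subsubsection{First-order models}
The \emph{first-order model} on $\bbX$ is the Galerkin system
\begin{equation}\label{eq:first}
\mP_{\bbX}\mR[\hat g]=0 .
\end{equation}
It is a quasi-linear system with $\dim\bbX$ unknowns, of the type called hyperbolic in \cite{CLLW}.

\subsubsection{Regularized models}
Write $\hat g=y+z$ with $y\in\bbY$ and $z\in\bbX\ominus\bbY$. The \emph{regularized model} on $\bbY\subset\bbX$ is
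\begin{equation}\label{eq:reg}
\mP_{\bbY}\mR[y+z]=0,\qquad \mP_{\bbX\ominus\bbY}\,\mL z=\mP_{\bbX\ominus\bbY}\,\mR[y].
\end{equation}
By (H1), the second equation gives $z$ in terms of $U$, $y$ and their first spatial derivatives. The time derivatives of the coefficients of $z$ do not appear in the first equation. So \eqref{eq:reg} is a system with $\dim\bbY$ unknowns and spatial derivatives of order at most two. For $\bbY=\bbX$ it reduces to \eqref{eq:first}.

\subsubsection{A corrected model on the original spaces}
For $\bbX=\V n$ with $n\geqslant2$, the \emph{corrected model} is
\begin{equation}\label{eq:corr}
\big\langle\varphi+(I-\mP_{\V n})\Theta[\hat g]\varphi,\ \mR[\hat g]\big\rangle=0\qquad\text{for all }\varphi\in\V n .
\end{equation}
It differs from \eqref{eq:first} only in the eight equations with $\varphi\in\V1\ominus\V0$. The only time derivative in $(I-\mP_{\V n})\mR[\hat g]$ is $\partial_tU$, which is given by \eqref{eq:cons}. Hence \eqref{eq:corr} is again a first-order quasi-linear system, with exactly the unknowns of the hyperbolic model of \cite{CLLW}.

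Linearized at a constant equilibrium, all three models have symmetric transport matrices and a symmetric nonpositive collision matrix, so they are linearly stable.

\subsection{Asymptotic accuracy of the reduced models}

\begin{theorem}\label{thm:main}
For every collision model and every $n\geqslant1$, the first-order model on $\X n$ has order $2n$, and the regularized model on $\X{n-1}\subset\X n$ has order $2n-1$.

More generally, let $p\geqslant1$ and $0\leqslant q\leqslant p+1$. If $\GG{p-1}+\A q\subset\bbY$ and $\GG p\subset\bbX$, then \eqref{eq:reg} has order $p+q$.
\end{theorem}

The order $n+1$ of \cite[Theorem 3.2]{CLLW} corresponds to $q=1$, because $\A1=\V1$. Taking $\bbY=\bbX=\V n+\A q$, we obtain order $n+q$ for any $q\leqslant n+1$ by adding at most $\exp(Cq^{3/4})$ unknowns, a number independent of $n$. The first extra order needs no new unknowns.

\begin{theorem}\label{thm:corr}
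For every collision model and every $n\geqslant2$, the corrected model has order $n+2$.
\end{theorem}

\subsection{Optimality}
The next theorem shows that the order $2n$ is sharp, and that the spaces $\V n$ cannot replace $\X n$.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}[label={\rm(\alph*)}]
\item There is a collision model for which the first-order model on $\X n$ has order exactly $2n$ for every $n\geqslant1$.
\item For every $n\geqslant2$ there is a collision model with $\Gamma=0$ for which neither model of \cite{CLLW} on $\V n$ has order $n+2$, although $\dim\V n\geqslant2^{n-2}$.
\item There is a smooth, bounded and positive kernel $B(|\bxi-\bxi_*|)$ for which the first-order model on $\V2$ has order exactly $3$. This holds both for the full Boltzmann operator and in the linearized case.
\end{enumerate}
\end{theorem}

\begin{remark}
Parts (b) and (c) contradict \cite[Theorem 3.3]{CLLW}, which asserts the orders $2n$ and $2n-1$ on $\V n$ when $\Gamma=0$. The proof of \cite[Lemma 5.1]{CLLW} moves $\partial_t$ and $\nabla$ across $\ip\cdot\cdot$ without differentiating the Maxwellian weight. At lowest order, the omitted contribution is the first term in \eqref{eq:Theta}. It is absent when the whole equation is linearized at a constant state. Theorem \ref{thm:main} recovers the asserted orders on $\X n$.
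\end{remark}

One could still hope for a better closure with few unknowns. A \emph{polynomial model of degree $d$ with $N$ unknowns} is a system
\[
\partial_t(U,w)=\Psi\big(U;\,w,\nabla(U,w),\nabla^2(U,w)\big),\qquad w\in\bbR^{N-5},
\]
where $\Psi$ is smooth in $U$ near $U_0$ and is a polynomial of degree at most $d$ in its other arguments. We require its derivative-free part to be $(0,S(U,w))$, with $S(U,0)=0$ and $\partial_wS(U,0)$ invertible. Then $w$ has a unique expansion $\sum_{k\geqslant1}w_k$, so the order is defined. The three models above are of this type, with $d$ bounded independently of the spaces.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c_0>0$ with the following property. For all $m>n\geqslant1$ there is a collision model with $\dim\V n\leqslant\binom{3n+3}3$ for which every polynomial model of order $m$ satisfies
\begin{equation}\label{eq:lower}
(10N)^{d+1}(m+1)^5\geqslant\exp\big(c_0(m-n)^{3/4}\big).
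\end{equation}
\end{theorem}

Fix $d$, large enough to include \eqref{eq:first}. Theorem \ref{thm:lower} with $n=1$ and Theorems \ref{thm:dim} and \ref{thm:main} show that the least number of unknowns guaranteeing order $m$ for all collision models is $\exp(\Theta(m^{3/4}))$. Taking instead $N=\dim\V n$ shows that this number of unknowns cannot guarantee an order above $n+O((\log n)^{4/3})$.

The examples in Theorems \ref{thm:sharp}(a), (b) and \ref{thm:lower} are covariant and rotation invariant. They are model operators of BGK type, and are not derived from a cross-section.

\section{Applications}
\label{sec:application}

\subsection{Models of orders four and five}
The first-order model on $\X1$ and the regularized model on $\X1\subset\X2$ have 13 unknowns and orders 2 and 3, as in \cite{CLLW}. The gain begins at the next level. The unknowns in $\X2$ give orders 4 and 5, whereas \cite{CLLW} obtains orders 3 and 4 from those in $\V2$.

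We bound the size of these models for the kernels of Proposition \ref{prop:kernels} with $\beta=1$. Up to scalar factors, $\mLd\Phi=a(\bc)M$ for eight fixed functions $a$, of angular orders $\ell=2$ and $\ell=1$. Let $S$ be the trace-free symmetric part of the velocity gradient and $\Omega$ its antisymmetric part. The Euler equations give
\[
\mD_0\bc=\frac{\nabla(\rho\theta)}{\rho\sqrt\theta}-(S+\Omega)\bc-\frac{\bc\cdot\nabla\theta}{2\sqrt\theta}\,\bc ,
\]
and $\mD_0M/M$ is linear in $(S,\nabla\theta)$. Modulo $\V0$, the functions $\mL g_2$ and $\mL\psi_2$ therefore consist of three kinds of terms, which we count using $O(3)$ invariance.
\begin{itemize}
\item The functions $aM$, $c_jaM$ and $(\partial_{c_j}a)M$ give at most $8+16+16$ dimensions. They include the terms with $\Omega$.
\item The terms of $\mL g_2$ quadratic in $(S,\nabla\theta)$ have $\ell=4,2,0$; $3,1$; $2,0$. They give at most 31 dimensions.
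\item The terms of $\mL\psi_2$ bilinear in $(S,\nabla\theta)$ and $\Phi$ have the same orders, with $3,1$ occurring twice. They give at most 41 dimensions.
\end{itemize}
Thus $\dim\X2\leqslant13+40+31+41=125$. In particular, the hard-sphere gas has a first-order model of order 4 and a regularized model of order 5 with at most 125 unknowns.

\subsection{Maxwell molecules}
For Maxwell molecules the original spaces are far more accurate than the general theory predicts.

\begin{proposition}\label{prop:Maxwell}
Let $B=b(\cos\vartheta)$ and $n\geqslant1$. Then the hyperbolic model of \cite{CLLW} and the first-order model on $\V n$ both have order $3n-1$.
\end{proposition}

Here $\V n$ is the space given by the recursive definition. The proof shows that $\dim\V2\geqslant45$, so $\V2$ is larger than the space of Grad's 26 moments.

\section{Proofs of theorems}
\label{sec:proofs}

\subsection{Proofs of Proposition \ref{prop:kernels} and Theorem \ref{thm:dim}}

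\begin{proof}[Proof of Proposition \ref{prop:kernels}]
Work at $U_0$ and divide all functions by $\sqrt\mu$. Then $\Gamma$ and $\Gamma^\top$ are finite linear combinations of collision integrals of $B$ times three factors, namely $\sqrt\mu$ and the two arguments. The factors are evaluated at velocities among $\bc,\bc_*,\bc',\bc'_*$, which always include both $\bc,\bc_*$ or both $\bc',\bc_*'$. By conservation of energy, the product of rapidly decreasing factors decreases rapidly in $(\bc,\bc_*)$. If we integrate in $\bc_*-\bc$, derivatives in $\bc$ fall on the three factors only. Thus $\Gamma$, $\Gamma^\top$ and $\mL$ are continuous on the Schwartz space.

Let $L^\infty_s$ be the $L^\infty$ space with weight $(1+|\bc|)^s$. We use the following results of Grad \cite{Grad1963}. The operator $\mL=-\nu+K$ is self-adjoint and nonpositive with kernel $\V0$, and $\inf\nu>0$. The operator $K$ is compact on $L^2$, and is bounded from $L^2$ to $L^\infty_0$ and from $L^\infty_s$ to $L^\infty_{s+1}$ for $s\geqslant0$. Iterating $G=\nu^{-1}(KG-\mL G)$ shows that $\mLd$ is continuous on $\bigcap_sL_s^\infty$.

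Now let $G=\mLd H$ with $H$ a Schwartz function, and let $\delta$ be a difference quotient with step at most one. The commutator $\mL\delta G-\delta\mL G$ consists of integrals of the above type in which $\delta$ falls on $\sqrt\mu$. So $\mL\delta G$ and $\mP_{\V0}\delta G$ are bounded in every $L^\infty_s$, uniformly in the step, and hence so is $\delta G$. Repeating this on the differentiated equation shows that $\mLd$ is continuous on the Schwartz space.

A general state is reduced to $U_0$ by an affine change of variables, which replaces $\beta$ by $\beta(\sqrt\theta\,\cdot)$. This function depends smoothly on $\theta$ in $L^\infty$, and the above bounds are locally uniform in $\theta$. Property (H3) follows, using the resolvent identity for $\mLd$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Both $\X1$ and $\V1$ are spanned by $\V0$ and the $\mLd\Phi$. There are at most $19j^2$ variables of weight $j$, including $\kappa$. So for every $s>0$, the number $N_n$ of monomials of weight at most $n$ satisfies
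\[
\log N_n\leqslant sn-19\sum_{j\geqslant1}j^2\log(1-e^{-sj})=sn+19\sum_{l\geqslant1}\frac1l\sum_{j\geqslant1}j^2e^{-slj}\leqslant sn+Cs^{-3}.
\]
Take $s=n^{-1/4}$ and use $\dim\X n\leqslant5+9N_n$.

For a covariant model, Galilean boosts and the scalings of density and velocity act transitively on the states. They preserve $g_k$ and $\psi_k$ up to constant factors and linear substitutions of the jets and of $\kappa$. The dimensions are therefore independent of $U$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:corr}}
For $\psi=\sum_\alpha\kappa^\alpha\psi^\alpha$ and a series $h$, define
\[
\dip\psi h=\sum_{\alpha\in\mathbb N^4}\partial_{t,\bx}^\alpha\ip{\psi^\alpha}h ,
\]
where $\partial_t$ is the derivation of the Chapman--Enskog expansion $g$. If $h=\OO j$, then $\dip{\psi_k}h=\OO{j+k-1}$. Since $\ip{\psi^\alpha}h=\int(\psi^\alpha/M)h\,\rd\bxi$, the product rule gives
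\begin{equation}\label{eq:parts}
\dip\psi{\mD h}=\dip{(\kappa_0+\bk\cdot\bxi)\psi-M\mD(\psi/M)}h .
\end{equation}

\begin{lemma}[Error formula]\label{lem:error}
Let $\hat g\perp\V0$ be a series with $e=g-\hat g=\OO{p+1}$, $p\geqslant1$, and let $r=\mR[\hat g]$. Then $r=\mL e_{p+1}+\OO{p+2}$. Suppose that $\dip\psi r=\OO{m+1}$ for all $\Phi$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $m\leqslant2p+1$, then $\ip\Phi e=\OO{m+1}$, so that $\hat E_k=E_k$ for $k\leqslant m$.
\item If $m\leqslant2p$, then $\ip\Phi e=\dip\psi r+\OO{m+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Subtracting $\mR[g]=0$ from $r$ gives
\begin{equation}\label{eq:diff}
r=\mL e+2\Gamma[g,e]-\mD e-\Gamma[e,e]+(\mD^{\hat g}-\mD)(M+\hat g).
\end{equation}
If all fluxes $\ip\Phi e$ are $\OO j$, then $\mD^{\hat g}-\mD$ raises the weight by at least $j+1$. This holds with $j=p+1$, which proves the first claim.

By \eqref{eq:parts}, \eqref{eq:adjoint} and $e\perp\V0$, we have $\dip\psi{\mL e+2\Gamma[g,e]-\mD e}=\ip\Phi e$. Also $(\mD^{\hat g}-\mD)M\in\V0$ is orthogonal to $\psi$. Therefore
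\[
\ip\Phi e=\dip\psi r+\dip\psi{\Gamma[e,e]}-\dip\psi{(\mD^{\hat g}-\mD)\hat g}=\dip\psi r+\OO{2p+2}+\OO{j+2}.
\]
As long as $j\leqslant m$, this allows us to replace $j$ by $j+1$, which gives (i). Taking $j=m+1$ then gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
At weight $k$, the system \eqref{eq:reg} expresses $\mP_{\bbX}\mL\hat g_k$ through $\hat g_1,\dots,\hat g_{k-1}$. The operator $\mP_{\bbX}\mL$ is negative definite on $\bbX\ominus\V0$, so the expansion $\hat g$ exists and is unique.

Split $g_1+\dots+g_p\in\bbX$ as $y+z$. Then $z=\OO p$, because $\GG{p-1}\subset\bbY$. We have $\mR[y+z]=\OO{p+1}$, and $\mR[y]-\mL z=\mR[y+z]+\OO{p+1}$. So $y+z$ solves \eqref{eq:reg} up to weight $p$, and uniqueness gives $g-\hat g=\OO{p+1}$.

Thus $r=\mR[\hat g]$ is $\OO{p+1}$ and is orthogonal to $\bbY\supset\A q$. Consequently
\[
\dip\psi r=\sum_{k\geqslant q+1}\dip{\psi_k}r=\OO{p+q+1},
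\]
and Lemma \ref{lem:error}(i) gives order $p+q$. The first two statements are the cases $(p,q)=(n,n)$ and $(n,n-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corr}]
Write $\mP=\mP_{\V n}$. The correction in \eqref{eq:corr} carries a factor $\hat g$, so at each weight it involves only lower terms. As above, $\hat g$ is unique, $g-\hat g=\OO{n+1}$ and $r=\OO{n+1}$. Equation \eqref{eq:corr} then gives $\mP r=\OO{n+2}$. By \eqref{eq:psi2}, $(I-\mP)\psi_2=(I-\mP)\Theta[g_1]\psi_1$. Hence
\[
\dip\psi r=\ip{\psi_1+(I-\mP)\Theta[g_1]\psi_1}r+\OO{n+3}=\ip{(I-\mP)\Theta[g_1-\hat g]\psi_1}r+\OO{n+3},
\]
where the last step uses \eqref{eq:corr} with $\varphi=\psi_1$. Since $g_1-\hat g=\OO2$, this is $\OO{n+3}$. Lemma \ref{lem:error}(i) applies with $p=n$ and $m=n+2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

\subsubsection{Preliminaries}
We work at $U_0$. Let $\bbH_h$ be the Hermite space of degree $h$, consisting of the polynomials of degree $h$ times $\mu$ that are orthogonal to all lower degrees. An element of $\bbH_h$ is determined by its leading polynomial. The space $\bbH_h$ is the sum of the irreducible spaces
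\[
\mathbb B_{j,\ell}=\big\{L_j^{(\ell+1/2)}(|\bc|^2/2)\,Y(\bc)\,\mu:\ Y\text{ harmonic and homogeneous of degree }\ell\big\},\qquad 2j+\ell=h,
\]
where $L_j^{(\ell+1/2)}$ is a Laguerre polynomial.

Let $\mO$ be the span of the operators $1$, $\partial_{c_i}$, $\bc\cdot\partial_{\bc}$ and of their left multiples by $c_j$. These map $\bbH_h$ into $\bbH_{h-1}\oplus\dots\oplus\bbH_{h+3}$. Write $W_k=\rspan\mathbb W^{(k)}$, $F_k=\rspan\mathbb F^{(k)}$ and $F_{-1}=\V0$. For a covariant model,
\begin{equation}\label{eq:WF}
W_k=\rspan\{\mu\}+\mLd F_{k-1},\qquad F_k=\mO W_k+(\text{terms with }\Gamma).
\end{equation}

Let $v_0=\partial_UM\cdot U'$ and $T=c_1-\lambda$ satisfy $Tv_0\perp\V0$. This means that $U'$ is a plane wave of speed $\lambda$ for the linearized Euler equations. Put $v_k=(\mLd T)^kv_0$. For $h$ of weight $k$, let $h'$ be its part linear in the jets, evaluated at $U=U_0$ and $\partial_1^kU=U'$, with all other jets zero. Under $h\mapsto h'$, the Euler time derivative and $\partial_1,\partial_2,\partial_3$ become multiplication by $-\lambda,1,0,0$.

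\begin{lemma}\label{lem:linear}
Modulo $\X n\cap\V n$, the linear part of $g_{n+1}$ is $(\mLd\mD_0)^{n+1}(\partial_UM\cdot U)$, with all coefficients frozen at $U_0$. In particular, $g_{n+1}'-v_{n+1}\in\X n\cap\V n$.
\end{lemma}

\begin{proof}
Linearizing $\mR[g]=0$ shows that the linear part of $g$ is $\sum_{j\geqslant1}(\mLd\mD)^j(\partial_UM\cdot U)$, where now $\partial_t$ and $\nabla$ commute with $\mLd$. The $j$-th term has weight at least $j$. Its values lie in the span of the coefficients of the polynomials $(\mLd(\kappa_0+\bk\cdot\bc))^{j-1}\mLd\Phi$. These are the jet-free parts of the $\psi_j$, and their coefficients also lie in $\V j$.
\end{proof}

\subsubsection{Proof of part (a)}
Let $\Gamma=0$ and $\mLd=-\mP^\perp\tau\mP^\perp$ with $\tau=1+e^{-|\bc|^2}$. Then $\mL h=-(h-\tilde h)/\tau$, where $\tilde h\in\V0$ is fixed by $\mL h\perp\V0$. This is a BGK operator with collision frequency $1/\tau$, and (H1)--(H3) hold.

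Since $g_k$ and $\psi_k$ involve $\mLd$ at most $k$ times in succession, every element of $\X n$ has the form $\sum_{j\leqslant n}p_j(\bc)e^{-j|\bc|^2}\mu$ with polynomials $p_j$. Take $v_0=c_2\mu$ and $\lambda=0$. Then $v_{n+1}$ contains the term $\pm c_1^{n+1}c_2e^{-(n+1)|\bc|^2}\mu$, so $v_{n+1}\notin\X n$.

By Lemma \ref{lem:linear}, $e'_{n+1}\in v_{n+1}+\X n$, so $e'_{n+1}\ne0$. Also $\mL e_{n+1}'\perp\X n$. Apply Lemma \ref{lem:error}(ii) with $\Phi=\Phi_{12}$ and $m=2n$ to get
\[
\ip{\Phi_{12}}{e_{2n+1}}'=\dip{\psi_{n+1}}{\mL e_{n+1}}'=\ip{v_{n+1}}{\mL e'_{n+1}}=\ip{e'_{n+1}}{\mL e'_{n+1}}<0 .
\]
So the coefficients of $\partial_1^{2n+2}u_2$ in the two equations for $u_2$ differ. \qed

\subsubsection{Proof of part (b)}
We construct two operators that have the same reduced models but different terms $E_{n+2}$.

\paragraph{Step 1: the first operator.}
Let $\Gamma=0$ and $\mLd=-(\mP^\perp+K_1+\dots+K_n)$, where the $K_k$ are defined successively. At stage $k$, the space $F_{k-1}$ is given by \eqref{eq:WF}, using $K_1,\dots,K_{k-1}$. Let $d_k$ be the largest degree occurring in $F_{k-1}$ or in the ranges of these operators.

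Split $F_{k-1}\ominus F_{k-2}$ into orthogonal $O(3)$-irreducible spaces $Z_i$. For each $i$ choose a space $\mathbb B_{j_i,\ell_i}$ isomorphic to $Z_i$, such that the degrees $h_i=2j_i+\ell_i$ are at least $d_k+10$ and differ pairwise by at least 10. Let $\iota_k$ map each $Z_i$ isometrically and equivariantly onto its partner, and vanish on the orthogonal complement of their sum. Put $K_k=4^{-k}(\iota_k+\iota_k^*)$.

The operator $K_k$ vanishes on $F_{k-2}$, so it does not alter $F_0,\dots,F_{k-1}$. The sum of the $K_k$ is symmetric, has finite rank and has norm at most $1/3$, so (H1)--(H3) hold. Moreover,
\begin{equation}\label{eq:stage}
\mLd\varphi=-4^{-k}\iota_k\varphi+(\text{degree}\leqslant d_k),\qquad \varphi\in F_{k-1}.
\end{equation}
Let $h$ be the degree of the partner of $\rspan\{\Phi_1,\Phi_2,\Phi_3\}$, which is one of the two spaces $Z_i$ at stage 1.

\paragraph{Step 2: the radial function $\phi=\sum_{j=1}^3(\Phi_j/\mu)\mLd\Phi_j$ is not in $F_{n-1}$.}
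We claim that for $1\leqslant k\leqslant n$, every radial element of $F_k$ of degree at most $d_k+3$ lies in $F_{k-1}$.

We have $F_k=F_{k-1}+\sum_i\mO\mLd Z_i$. By averaging over $O(3)$, a radial element of $F_k$ is an element of $F_{k-1}$ plus terms $R_i(\mLd)$. Here $R_i=\sum_lO_l\otimes\varphi_l$ is an invariant element of $\mO\otimes Z_i$, and $R_i(J)=\sum_lO_lJ\varphi_l$. Only $\ell_i\leqslant2$ can occur, because $\mO$ contains no higher angular order. Identify $Z_i$ with the harmonic polynomials of degree $\ell_i$. An equivariant map $J$ on $Z_i$ then has the form $Y\mapsto a(|\bc|^2)Y\mu$, and
\[
R_i(J)=(p_ia'+q_ia)(|\bc|^2)\,\mu ,
\]
where the polynomials $p_i,q_i$ do not depend on $J$, and $\deg p_i\leqslant2$.

For $J=\iota_k$, the profile $a$ is a Laguerre polynomial with more than two simple zeros. Hence either $p_i=q_i=0$, in which case $R_i(\mLd)=0$, or $R_i(\iota_k)\ne0$. In the second case $R_i(\iota_k)$ has components only in the degrees $h_i-1,\dots,h_i+3$. These ranges are disjoint and lie above $d_k+3$, so \eqref{eq:stage} proves the claim.

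The degree of $\phi$ is $h+3$, which is at most $d_k+3$ for $k\geqslant2$. If $\phi$ were in $F_{n-1}$, the claim would give $\phi\in F_1=\mO W_1$. No element of $\mO W_1$ has a component in $\bbH_{h-3}$. But the component of $\phi$ in $\bbH_{h-3}$ has as leading polynomial a nonzero multiple of $\Delta_{\bc}\nabla_{\bc}\cdot(|\bc|^{h-1}\bc)$, which is not zero.

\paragraph{Step 3: the radial part of $Tv_n$ is not in $F_{n-1}$.}
Take the sound wave $\lambda=\sqrt{5/3}$, $v_0=(|\bc|^2/3+\lambda c_1)\mu$, for which $Tv_0=\frac23\Phi_1+\lambda\Phi_{11}$. We show that for $1\leqslant k\leqslant n$ the radial part of $Tv_k\in F_k$ has degree greater than $d_k$, and so is not in $F_{k-1}$.

For $k=1$, the component of $Tv_1$ in $\bbH_{h+1}$ has as leading polynomial a nonzero multiple of $c_1^2|\bc|^{h-1}$, whose radial part is nonzero. Suppose the statement holds for some $k<n$. Then $Tv_k$ has a nonzero component in a radial space $Z_i$ of stage $k+1$. By \eqref{eq:stage}, $v_{k+1}$ has a nonzero radial component in $\bbH_{h_i}$ and no components in $\bbH_{h_i\pm1}$. The component of $Tv_{k+1}$ in $\bbH_{h_i}$ is $-\lambda$ times that of $v_{k+1}$, which completes the induction.

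In particular, stage 2 has a radial space $Z_i$. By Step 2, applied to the operators $1$ and $\bc\cdot\partial_{\bc}$, the number of radial spaces at least doubles at each later stage. Hence $\dim\V n=\dim F_{n-1}\geqslant2^{n-2}$.

\paragraph{Step 4: the second operator.}
By Steps 2 and 3 there is a radial function $\chi\perp F_{n-1}$, a polynomial times $\mu$, with $\ip\chi\phi\ne0$ and $\ip\chi{Tv_n}\ne0$. For small $s\ne0$ put $\mLd_s=\mLd+s\chi\ip\chi\cdot$. After the covariant extension, $\chi$ denotes the corresponding smooth family. Since $\mLd_s=\mLd$ on $F_{n-1}$, the two operators have the same spaces $\V k$ for $k\leqslant n$, and $\mL_s=\mL$ on $\V n$. Their reduced models on $\V n$ therefore coincide.

Let $\hat g$ be the Chapman--Enskog expansion for $\mL_s$, and let $w=\mD^{\hat g}(M+\hat g)$, so that $\hat g=\mLd_sw$. By induction, $\hat g_k=g_k$ for $k\leqslant n$ and $w_k=\mL g_k$ for $k\leqslant n+1$. The residual of $\hat g$ for the operator $\mL$ is $r=-s\ip\chi w\mL\chi$. Here $\ip\chi w=b+\OO{n+2}$ with $b=\ip\chi{\mL g_{n+1}}$. Lemma \ref{lem:error}(ii), \eqref{eq:psi2} and $\chi\perp F_1$ give
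\[
\ip\Phi e=-s\,b\,\ip\chi{(\mD_0M/M)\mLd\Phi}+\OO{n+3}.
\]
For $\Phi=\Phi_j$, the last inner product equals $\frac13\ip\chi\phi\,\partial_j\theta$ at $U_0$, by rotation invariance.

Let $b^{\rm lin}$ be the linear part of $b$. It is nonzero, because $b'=\ip\chi{Tv_n}$ by Lemma \ref{lem:linear}. In the temperature equation, the part of $\hat E_{n+2}-E_{n+2}$ quadratic in the jets is thus a nonzero multiple of $\nabla\theta\cdot\nabla b^{\rm lin}+b^{\rm lin}\Delta\theta$. This is not zero, since only the first term contains derivatives of order $n+2$. So the common reduced model fails to have order $n+2$ for at least one of the two operators. As the difference is linear in $s$, each of the two reduced models has order $n+2$ for at most one small $s$, and any other small $s$ proves (b). \qed

\subsubsection{Proof of part (c)}
Let $B=\beta(|\bxi-\bxi_*|)/4\pi$. The model has order 3 by Theorem \ref{thm:main}. We treat both cases together; in the linearized case, the function $f_2$ below and all terms with $\Gamma^\top$ are omitted.

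\paragraph{Step 1: reduction to one number.}
By Lemma \ref{lem:error}(ii) and \eqref{eq:psi2}, the flux error of weight four is
\[
\ip{(\mL g_1/M)\psi_1-2\Gamma^\top[g_1,\psi_1]}{e_3},
\]
where $e_3$ is the element of $g_3+\mLd F_1$ orthogonal to $F_1$. This is a polynomial in the jets with coefficients independent of $\bu$, so we may evaluate it on complex velocity fields.

Put $\bn_\pm=(1,\pm i,0)$, $c_\pm=\bc\cdot\bn_\pm$, $x_\pm=\bx\cdot\bn_\pm$ and $\partial_+=\bn_+\cdot\partial_{\bc}$. Take $\rho=\theta=1$ and $\bu=s_1x_-^2\bn_-+s_2x_+^3\bn_+$, and extract the coefficient of $s_1s_2$. Only the second summand of $\bu$ has third derivatives. So $\mL g_1/M$ contributes $2x_-c_-^2$, and by Lemma \ref{lem:linear}, $g_3$ contributes $6(\mLd c_+)^3(c_+\mu)$ modulo $\V2$. By rotation invariance the stress error is $C_*x_-\bn_+\otimes\bn_+$ for a constant $C_*$. Its divergence is $2C_*\bn_+$, so it suffices to show that $C_*\ne0$.

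Put $a=-\frac12\mLd(c_+^2\mu)$, $k=-\frac34\mLd(c_+a)$ and
\[
f_1=-c_+\partial_+a,\qquad f_2=16\,\Gamma[a,a],\qquad f_3=c_+^2a+4\Gamma^\top[a,a],\qquad f_4=c_+k .
\]
These functions have the form $\varphi(|\bc|^2)c_+^4\mu$ with $\varphi$ real. We equip this class with the inner product $[h,\tilde h]=-\ip{\bar h}{\mLd\tilde h}$. Angular order 4 arises in $\mathbb F^{(1)}$ only from $\xi_j\partial_{u_i}\mLd\Phi_{kl}$ and $\Gamma[\mLd\Phi_{ij},\mLd\Phi_{kl}]$. Hence the elements of the complexified $F_1$ in this class are spanned by $f_1$ and $f_2$. Let $\Pi$ be the projection onto their orthogonal complement for $[\cdot,\cdot]$. The contribution of $e_3$ is a nonzero multiple of $\mLd\Pi f_4$, and so $C_*$ is a nonzero multiple of $[\Pi f_3,\Pi f_4]$.

\paragraph{Step 2: variation around $\beta=1$.}
Let $\{z^j\}_\ell$ be the element of $\bbH_{2j+\ell}$ with leading polynomial $|\bc|^{2j}c_+^\ell$, and extend this notation linearly to polynomials $\varphi(z)$. Then
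\[
-\partial_+\{\varphi\}_\ell=\{\varphi\}_{\ell+1},\qquad c_+\{\varphi\}_\ell=\{\varphi+2\varphi'\}_{\ell+1}.
\]
For $\beta=1$ we use Bobylev's formula \cite{Bobylev1988}. It says that $\Gamma$ maps $\bbH_h\times\bbH_{h'}$ into $\bbH_{h+h'}$, and sends the leading polynomials $P,Q$ to the mean over $\omega\in S^2$ of
\[
P\Big(\frac{\bc+|\bc|\omega}2\Big)Q\Big(\frac{\bc-|\bc|\omega}2\Big)-\frac{P(\bc)Q(0)+P(0)Q(\bc)}2 .
\]
For $\ell\geqslant2$ it gives $\mL\{z^j\}_\ell=-\lambda_{j\ell}\{z^j\}_\ell$, where $\lambda_{j\ell}=1-4\int_0^1x^{2j+\ell+1}P_\ell(x)\,\rd x$ and $P_\ell$ is the Legendre polynomial. We obtain
\[
\lambda_{02}=\tfrac12,\quad\lambda_{22}=\tfrac{13}{20},\quad\lambda_{03}=\lambda_{13}=\tfrac34,\quad\lambda_{23}=\tfrac{23}{30},
\]
\[
\Gamma[\{1\}_2,\{1\}_2]=\tfrac1{16}\{1\}_4,\qquad\Gamma[\{1\}_2,\{z^2\}_2]=\tfrac1{60}\{z^2\}_4 .
\]
Also $\Gamma^\top[\bbH_h,\bbH_{h'}]\subset\bbH_{h'-h}$. So all four $f_i$ equal $\{1\}_4$ when $\beta=1$.

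Put $v=(\bc+\bc_*)/\sqrt2$ and $w=(\bc-\bc_*)/\sqrt2$. Let $\mathsf A$ be the mean over the direction of $w$, and let $\mathsf E$ be integration against $\mu(\bc_*)$. For any $\beta$,
\[
\Gamma[h\mu,\tilde h\mu]=\tfrac\mu2\,\mathsf E\big[\beta(\mathsf A-I)(h\tilde h_*+\tilde hh_*)\big],\qquad
\Gamma^\top[h\mu,\tilde h\mu]=\tfrac\mu2\,\mathsf E\big[h_*\beta(\mathsf A-I)(\tilde h+\tilde h_*)\big].
\]
Let a dot denote the first variation at $\beta=1$ in the direction $S(|w|^2)$, where $Sw_+^2$ is the Hermite polynomial with leading term $|w|^4w_+^2$. The operator $I-\mathsf A$ sends $c_+^2+c_{*+}^2$, $c_+^3+c_{*+}^3$ and $c_+^2c_{*+}^2$ to $w_+^2$, $\frac3{\sqrt2}v_+w_+^2$ and $\frac14(w_+^4-2v_+^2w_+^2)$. On a Hermite polynomial in $(v,w)$, the operator $\mathsf E$ acts by setting $v=w=\bc/\sqrt2$ in the leading polynomial. Therefore
\[
\dot{\mL}\{1\}_2=-\tfrac18\{z^2\}_2,\qquad\dot{\mL}\{1\}_3=-\tfrac3{16}\{z^2\}_3,\qquad16\,\dot\Gamma[\{1\}_2,\{1\}_2]=\{\tfrac14z^2-4z-8\}_4 .
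\]
It follows that $\dot a=-\frac5{26}\{z^2\}_2$ and $\dot k=-\{\frac{45}{104}z^2+\frac{10}{13}z\}_3$.

The variation of $\Gamma^\top[a,a]$ has degree at most four. For the terms containing $\dot a$ this follows from the rule for $\Gamma^\top$ above, and for $\dot\Gamma^\top[a,a]=-\frac\mu2\mathsf E[c_{*+}^2Sw_+^2]$ from two integrations by parts. It is thus a multiple of $\{1\}_4$. Modulo $\{1\}_4$, we conclude that
\begin{equation}\label{eq:three}
\dot f_2-\dot f_1=\{\tfrac{53}{156}z^2-\tfrac{42}{13}z\}_4,\qquad
\dot f_3-\dot f_1=-\{\tfrac{10}{13}z\}_4,\qquad
\dot f_4-\dot f_1=-\{\tfrac{25}{104}z^2+\tfrac{45}{26}z\}_4 .
\end{equation}

\paragraph{Step 3: conclusion.}
Take $\beta=1+\varepsilon S_R$, where $S_R$ is a smooth cutoff of $S$ at radius $R$. As $\varepsilon\to0$, the quantity $\varepsilon^{-2}[\Pi f_3,\Pi f_4]$ tends to the inner product of the variations of $f_3-f_1$ and $f_4-f_1$, after $\{1\}_4$ and the variation of $f_2-f_1$ are projected out. As $R\to\infty$, these variations tend to those in \eqref{eq:three}, by dominated convergence and the continuity established in Proposition \ref{prop:kernels}.

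The functions $\{1\}_4,\{z\}_4,\{z^2\}_4$ are orthogonal at $\beta=1$. In the linearized case the limit is nonzero, because the last two vectors in \eqref{eq:three} are not orthogonal. In the full case it is nonzero, because the three vectors lie in a plane and neither of the last two is parallel to the first. So $C_*\ne0$ for large $R$ and small $\varepsilon\ne0$, and by continuity this persists for $\theta$ near 1. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
We exhibit a family of collision models whose conservation laws have more free parameters than a small reduced model can supply. Put $j=m-n-2$. We may assume that $j$ is large, since otherwise the BGK operator $\mL=-\mP^\perp$, $\Gamma=0$ works for small $c_0$.

\paragraph{Step 1: the parameters of a reduced model.}
A polynomial model has at most $N(10N)^d$ coefficient functions of $U$. Its recursion shows that $(\hat E_0,\dots,\hat E_m)$ at $U_0$ is a rational function of their Taylor coefficients of order at most $m$, with a power of $\det\partial_wS$ as denominator. The attainable values therefore lie in a smooth image of an open set of dimension at most $(10N)^{d+1}(m+1)^5$.

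\paragraph{Step 2: the expansion for the BGK operator.}
Let $\mL=-\mP^\perp$ and write $g=\rho\theta^{-3/2}G(\bc)$. Then $\mR[g]=0$ becomes
\begin{equation}\label{eq:G}
G=-\widetilde{\mD}(\mu+G)+\Gamma[G,G],\qquad\widetilde{\mD}=\rho^{-2}\theta^{3/2}\,\mD\,\rho\theta^{-3/2}.
\end{equation}
We use a second grading, in which $\partial^\alpha U$ has \emph{height} $|\alpha|+2$. The operator $\widetilde{\mD}$ raises both weight and height, and changes the Hermite degree by at most three. Each of its terms raises the height at least as much as the degree. Equality occurs only for $\bc\cdot\nabla$ acting on the jets and for $(\bc\cdot\nabla\theta)\partial_\theta$ acting on $\bc$.

For $\Gamma=0$, the component of $G$ in $\bbH_h$ thus has height at least $h$. At $U_0$, the parts of height exactly $h$ have as leading polynomials the homogeneous parts in $\bc$ of
\begin{equation}\label{eq:top}
\sum_{k\geqslant1}\big(-\bc\cdot\nabla-\tfrac12|\bc|^2\,\bc\cdot\nabla\theta\big)^k1 .
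\end{equation}
In degree $k+2$, this is $\frac12|\bc|^2(-\bc\cdot\nabla)^k\theta$ plus terms containing only derivatives of order less than $k$. So there is an equivariant linear map $y_k$, from $\bbH_{k+2}$ to the space $\mathbb S_k$ of symmetric $k$-tensors, such that the part of $y_k(G)$ of lowest height is
\[
\eta_k=\nabla^k\theta+(\text{a polynomial in lower derivatives of }\theta).
\]
The components of $\eta_1=\nabla\theta,\eta_2,\dots$ are algebraically independent.

Let $n'\in\{n+1,n+2\}$ be even, and let $\omega_\emptyset(G)$ be the coefficient of the radial function in $\bbH_{3n'}$. By \eqref{eq:top}, its part $\zeta$ of height $3n'$ is a nonzero multiple of $|\nabla\theta|^{n'}$ plus terms of larger weight. We extend $y_k$ and $\omega_\emptyset$ by zero to the other Hermite spaces.

\paragraph{Step 3: a family of quadratic terms.}
Give a variable $Y_k\in\mathbb S_k$ the height $k+2$. Let $\mI$ be the space of rotation-invariant polynomials $I(Y_1,Y_2,\dots)$ of height at most $j-3$. We claim that
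\begin{equation}\label{eq:dimI}
\dim\mI\geqslant\exp\big(c_0(m-n)^{3/4}\big).
\end{equation}
For $|\alpha|=k\geqslant3$, let $I_\alpha$ be the contraction of $Y_k$ with $\alpha_1$ copies of $Y_1$, $\alpha_2$ copies of $Y_2Y_1$ and $\alpha_3$ copies of $Y_2^2Y_1$. Its height is at most $13k$. For generic $Y_1,Y_2$ these three vectors form a basis, and the $I_\alpha$ are then linear coordinates on $\mathbb S_k$. So the $I_\alpha$ are algebraically independent. For $K\geqslant3$, the number of $\alpha$ with $3\leqslant|\alpha|\leqslant K$ lies between $K^3/6$ and $K^3$. Their square-free products give at least $2^{K^3/6}$ independent invariants of height at most $13K^4$, which proves \eqref{eq:dimI}.

For each nonempty word $a=(k_1,\dots,k_r)$ with $\sum_i(k_i+2)\leqslant j$, put $\mathbb S_a=\mathbb S_{k_1}\otimes\dots\otimes\mathbb S_{k_r}$. Choose an $SO(3)$-equivariant isometry $\iota_a$ of $\mathbb S_a$ into $\bigoplus_{h\in J_a}\bbH_h$, where the finite intervals $J_a$ are at distance more than $6m$ from each other and from $[0,3m]$. This is possible because every irreducible representation occurs in arbitrarily high degrees. Put $\omega_a=\iota_a^*$ and
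\[
z_a(G)=\omega_{(k_1,\dots,k_{r-1})}(G)\otimes y_{k_r}(G),
\]
which is quadratic in $G$.

For $I\in\mI$, polarization gives $Y_1I(Y)=\sum_as_a(Y_{k_1}\otimes\dots\otimes Y_{k_r})$, with equivariant linear maps $s_a:\mathbb S_a\to\bbR^3$ depending linearly on $I$. Define
\[
\Gamma_I[G,G]=\sum_a\Big(\iota_az_a(G)+(\Phi_1,\Phi_2,\Phi_3)\cdot s_a\big(z_a(G)\big)\Big).
\]
The pair $(-\mP^\perp,\Gamma_I)$ satisfies (H1)--(H3). Every $\omega_a$, including $\omega_\emptyset$, vanishes in degrees at most $3n$. So $\Gamma_I$ vanishes when both of its arguments have degree at most $3n$. By \eqref{eq:WF} and induction, $\V n$ contains only degrees at most $3n$, and $\dim\V n\leqslant\binom{3n+3}3$.

\paragraph{Step 4: the conservation laws depend injectively on $I$ to first order.}
We compute modulo terms of weight greater than $m$. By induction on \eqref{eq:G}, the degrees in $G_k$ lie within $3k$ of $0$ or of some $J_a$. For $k\leqslant m$ these neighborhoods are disjoint. So $G=G^0+\sum_aG^a$, with
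\[
G^0=-\widetilde{\mD}(\mu+G^0)+\sum_a(\Phi_1,\Phi_2,\Phi_3)\cdot s_a(z_a),\qquad G^a=-\widetilde{\mD}G^a+\iota_az_a ,
\]
and $\widetilde{\mD}$ depends only on the fluxes of $G^0$.

At $I=0$, the series $G^0$ is that of Step 2. Since $\widetilde{\mD}$ raises the height, induction on the length of $a$ gives
\[
z_a=\zeta\,\eta_{k_1}\otimes\dots\otimes\eta_{k_r}+(\text{larger height}).
\]
Now differentiate the equation for $G^0$ at $0\in\mI$ in a direction $I\ne0$, and let $I^\flat$ be the part of $I$ of lowest height. The variation of $\widetilde{\mD}$ contains the fluxes of $\dot G^0$ with one more derivative or one more jet factor. So both terms coming from $\widetilde{\mD}(\mu+G^0)$ have larger height than $\dot G^0$. At $U_0$, the part of $\dot G^0$ of lowest height is therefore
\[
(\Phi_1,\Phi_2,\Phi_3)\cdot\nabla\theta\;\zeta\,I^\flat(\eta).
\]
Let $J$ be the part of lowest weight of the nonzero polynomial $\zeta I^\flat(\eta)$. Its weight is at most $n'+j-3\leqslant m-3$. The variation of the temperature equation thus has a nonzero multiple of $\nabla\cdot(J\nabla\theta)$ as one of its components of fixed weight and height, and this weight is at most $m-1$.

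This divergence is not zero. Suppose first that the highest derivatives in $J$ have order $k\geqslant2$. Then the terms with derivatives of order $k+1$ have the nonzero symbol $(\bk\cdot\nabla\theta)\sum_{|\alpha|=k}\bk^\alpha\,\partial J/\partial(\partial^\alpha\theta)$. If instead $J$ depends only on $\nabla\theta$, the symbol of the second-order terms equals $J|\bk|^2$ for $\bk\perp\nabla\theta$.

Hence the polynomial map $I\mapsto(E_0,\dots,E_m)|_{U_0}$ is an immersion near $0$, and its image contains a submanifold of dimension $\dim\mI$. By Step 1 and \eqref{eq:dimI}, the models violating \eqref{eq:lower} attain only a countable union of smooth images of smaller dimension. These cannot cover the submanifold, and any $I$ that they miss proves the theorem. \qed

\subsection{Proof of Proposition \ref{prop:Maxwell}}
For Maxwell molecules, $\mL$ is a scalar on each $\mathbb B_{j,\ell}$, and $\Gamma[\bbH_h,\bbH_{h'}]\subset\bbH_{h+h'}$ \cite{Bobylev1988}. Let $\mathbb D_k$ consist of the functions $(P+|\bxi|^2Q)M$ with polynomials of degrees $\deg P\leqslant k+1$ and $\deg Q\leqslant k$. It is a sum of spaces $\mathbb B_{j,\ell}$, and hence is invariant under $\mL$. We have $\mathbb D_0=\V0$ and $\mathbb D_1=\V1$.

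We first show that $\mathbb D_{2k-1}\subset\V k$. Suppose that $\mathbb D_{2k-1}\ominus\V0\subset W_k$. Comparing leading polynomials, the images of $W_k$ under $1$, $\partial_{c_i}$ and $\bc\cdot\partial_{\bc}$ span a space containing $\mathbb D_{2k}$. Multiplying by $1$ and $c_j$ gives $\mathbb D_{2k+1}\subset F_k$. So $\mathbb D_{2k+1}\ominus\V0\subset W_{k+1}$, as required.

In particular, $f^{(i)}$ has only Hermite degrees at least $2i-1$. The terms discarded in \cite{CLLW} thus have only degrees at least $2n+2$, and are orthogonal to $\mathbb D_{2n-1}$. They are also $\OO{n+2}$. So for both models, $e=g-\hat g=\OO{n+1}$ and $r\perp\mathbb D_{2n-1}$.

We prove by induction that $e_i\perp\mathbb D_{3n-i}$ for $i\leqslant3n-1$. This is clear for $i\leqslant n$. Let $i>n$ and $k=3n-i$, so that $1\leqslant k\leqslant2n-1$. Pair the part of weight $i$ of \eqref{eq:diff} with $PM\in\mathbb D_k$, where $P$ is a fixed polynomial in $\bxi$. The left side gives zero. All earlier terms of $e$ are orthogonal to $\mathbb D_{k+1}$, with three consequences at this weight.
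\begin{itemize}
\item The transport term $\partial_t\int Pe\,\rd\bxi+\nabla\cdot\int\bxi Pe\,\rd\bxi$ vanishes.
\item The terms with $\Gamma$ have only degrees at least $k+3$, so they contribute nothing.
\item The earlier fluxes agree, so $\mD^{\hat g}-\mD$ contributes nothing.
\end{itemize}
Hence $\mL e_i\perp\mathbb D_k$, and so $e_i\perp\mathbb D_k$. The flux functions lie in $\mathbb D_1$, so the fluxes agree up to weight $3n-1$. \qed

\section{Conclusions}
\label{sec:conclusion}
Adding the adjoint expansion to the function space raises the order of accuracy for the nonlinear Boltzmann equation from $n+1$ to $2n$, and to $2n-1$ for regularized models. For general collision models and polynomial closures of bounded degree, order $m$ requires $\exp(\Theta(m^{3/4}))$ unknowns, and the new hierarchy attains this growth. The unknowns of \cite{CLLW} always support order $n+2$, but cannot guarantee more than $n+O((\log n)^{4/3})$.

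The gap between these last two orders remains open. Our lower bounds for general $n$ use model operators, and we do not know whether they hold for hard spheres. Finally, as in \cite{CLLW}, the orders refer to the Chapman--Enskog expansion. We have not addressed hyperbolicity far from equilibrium, boundary conditions or error estimates for solutions.

\end{document}
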